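\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{mtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newcommand{\dn}{\partial_\nu}
\newcommand{\bd}{\partial\Omega}
\newcommand{\cl}{\overline{\Omega}}
\newcommand{\ep}{\varepsilon}

\title{Bifurcation point and uniqueness of positive solutions for a logistic equation with sublinear boundary harvesting at resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $-\Delta u=u-u^p$ with the boundary condition $\dn u=-\lambda u^q$, $0<q<1<p$, in a domain whose first Dirichlet eigenvalue is $1$. With no growth restriction on $p$, we show that all small positive solutions lie on one curve, and we expand it to second order. For $pq=1$ this gives an explicit formula for the bifurcation point and answers a question of Umezu. We then consider uniqueness for all $\lambda$. For $pq\geq1$, it holds in every resonant domain of $\mathbb{R}^N$ if and only if $N=1$. In a fixed domain it holds for $q$ near $1$, and in a ball there is a sharp threshold in $q$. For a ball and $pq=1$, positive solutions exist beyond the bifurcation point exactly when $p>p_N$, where $1<p_3<2<p_2<p_1=\infty$ and $p_N=1$ for $N\geq4$.
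\end{abstract}

{\small\noindent\textbf{\textit{2020 Mathematics Subject Classification.}} 35J65, 35B32, 35A02, 92D40.}

\section{Introduction}

This paper is concerned with the positive solutions of
\begin{align}\label{p}
\begin{cases}
-\Delta u=u-u^p & \mbox{ in }\Omega,\\
\dn u=-\lambda u^q & \mbox{ on }\bd,
\end{cases}
\end{align}
where $\Omega\subset\mathbb{R}^N$, $N\geq1$, is a smooth bounded domain with outer unit normal $\nu$, $0<q<1<p$, and $\lambda\geq0$. For $p=2$, this is a stationary model of a fish stock in a lake that is harvested from the shore with effort $\lambda$ \cite{GUU}.

By a \textit{positive solution} we mean a function $0\leq u\in H^1(\Omega)\cap L^{p+1}(\Omega)$, $u\neq0$, which satisfies \eqref{p} weakly with test functions in the same space. We use the same term for the pair $(\lambda,u)$. No upper bound is imposed on $p$. By Lemma \ref{reg} below, $u$ is smooth and positive in $\cl$. We call it \textit{stable} or \textit{unstable} according as the smallest eigenvalue $\sigma=\sigma(\lambda,u)$ of
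\begin{align}\label{lin}
-\Delta\varphi-\varphi+pu^{p-1}\varphi=\sigma\varphi\ \mbox{ in }\Omega,\qquad \dn\varphi+\lambda qu^{q-1}\varphi=0\ \mbox{ on }\bd
\end{align}
is positive or negative.

Let $\beta_\Omega$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$, let $\phi>0$ be its eigenfunction with $\max\phi=1$, and put $g=-\dn\phi>0$ on $\bd$. Problem \eqref{p} was studied by Umezu in \cite{Um1,Um2,Um3}, and for $\lambda<0$ in \cite{Um4}. We recall his principal conclusions in the \textit{resonant} case $\beta_\Omega=1$ \cite[Theorem 1.1, Remark 1.2]{Um3}.

\setcounter{mtheorem}{-1}
\begin{mtheorem}[Umezu]
Let $\beta_\Omega=1$ and $(N-2)p<N+2$.

{\rm (I)} If $pq>1$, a positive solution exists for all $\lambda>0$ and is unique for small $\lambda$. As $\lambda\to\infty$, positive solutions tend to $0$ in $H^1(\Omega)$ with limiting profile $\phi$.

{\rm (II)} If $pq<1$, there are at least two positive solutions for small $\lambda>0$ and none for large $\lambda$.

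{\rm (III)} If $pq=1$, there is one positive solution for small $\lambda$ and none for large $\lambda$. The smallest value $\lambda^*_{p,q}$ at which positive solutions bifurcate from $u=0$ is positive and finite.

In cases {\rm (II)} and {\rm (III)}, a continuum of nonnegative solutions joins $(0,1)$ to $(0,0)$.
\end{mtheorem}

The value of $\lambda^*_{p,q}$ is posed as an open question in \cite[Remark 1.2(ii)]{Um3}. The theorem also leaves open whether the solution is unique for all $\lambda$ when $pq\geq1$, and whether $\lambda^*_{p,q}$ is the threshold for existence. We address these three questions.

Let $\beta_\Omega=1$, and set
\begin{align}\label{Lam}
P(u)=\frac{\int_\Omega u\phi}{\int_\Omega\phi^2},\qquad A=\int_\Omega\phi^{p+1},\qquad \Lambda=\left(\frac1A\int_{\bd}g^{1+\frac1q}\right)^{q}.
\end{align}
By the Fredholm alternative, $\Lambda$ is the only positive number for which
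\begin{align}\label{v0}
\Delta v_0+v_0=\phi^p\ \mbox{ in }\Omega,\qquad v_0=(g/\Lambda)^{1/q}\ \mbox{ on }\bd,\qquad P(v_0)=0
\end{align}
is solvable. With its unique solution $v_0$, we define
\[
Q=pq\int_\Omega\phi^pv_0+\int_{\bd}v_0\,\dn v_0 .
\]
Fix $0<\theta<\min(1,p-1)$, and let $\mathcal S\subset[0,\infty)\times C^{2+\theta}(\cl)$ be the set of all positive solutions. Our first result holds in every resonant domain.

\begin{theorem}\label{mt}
Assume that $\beta_\Omega=1$. For small $s_0>0$, the part of $\mathcal S$ where $P(u)\geq s_0$ is compact, and the part where $P(u)\leq s_0$ is a smooth curve $\{(\lambda(s),u_s):0<s\leq s_0\}$ with $P(u_s)=s$. This curve lies in the component of $\mathcal S$ containing $(0,1)$. As $s\to0^+$,
\begin{align}
&u_s=s\phi+s^p\bigl(v_0+o(1)\bigr)\quad\mbox{uniformly in }\cl,\label{expu}\\
&\lambda(s)=\Lambda s^{1-pq}\left(1-\frac QA s^{p-1}+o(s^{p-1})\right),\qquad \frac{s\lambda'(s)}{\lambda(s)}\longrightarrow1-pq.\label{expl}
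\end{align}
Moreover, the following assertions hold.

{\rm (I)} For $pq>1$, a positive solution exists for all $\lambda>0$. It is unique and stable for small and for large $\lambda$, and $(\lambda/\Lambda)^{\frac1{pq-1}}u\to\phi$ uniformly as $\lambda\to\infty$. There is $q_0=q_0(\Omega,p)<1$ such that it is unique and stable for {\rm every} $\lambda>0$ if $q>q_0$.

{\rm (II)} For $pq<1$, there is no positive solution for large $\lambda$, and there are {\rm exactly two} for small $\lambda>0$. As $\lambda\to0^+$, one is stable and tends to $1$, and the other is unstable and satisfies $(\lambda/\Lambda)^{\frac1{pq-1}}u\to\phi$ uniformly.

{\rm (III)} For $pq=1$, positive solutions bifurcate from $\{(\lambda,0):\lambda\geq0\}$ at {\rm exactly one} value, namely
\[
\lambda^*_{p,q}=\Lambda=\left(\frac{\int_{\bd}|\dn\phi|^{p+1}}{\int_\Omega\phi^{p+1}}\right)^{1/p}.
\]
There is a positive solution for every $\lambda<\Lambda$, exactly one for small $\lambda$, and none for large $\lambda$. If $Q<0$, there are at least two for $\lambda>\Lambda$ close to $\Lambda$.
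\end{theorem}

The resonant ball $B_R$ has radius $R=j_{N/2-1,1}$, the first positive zero of the Bessel function $J_{N/2-1}$. For $N=1$ it is $(-\frac\pi2,\frac\pi2)$. In this domain we obtain necessary and sufficient conditions.

\begin{theorem}\label{ball}
Let $\Omega=B_R$. There are exponents $p_N$ with
\[
p_1=\infty,\qquad 2<p_2<\infty,\qquad 1<p_3<2,\qquad p_N=1\ \mbox{ for }N\geq4,
\]
for which the following assertions hold.

{\rm (I)} Let $pq=1$. Then \eqref{p} has exactly one positive solution for each $\lambda<\Lambda$.
\begin{enumerate}
\item[\rm(i)] If $p\leq p_N$, there is no positive solution for $\lambda\geq\Lambda$.
\item[\rm(ii)] If $p>p_N$, there is $\overline\lambda>\Lambda$ such that \eqref{p} has exactly one positive solution for $\lambda=\Lambda$ and for $\lambda=\overline\lambda$, exactly two radial ones for $\Lambda<\lambda<\overline\lambda$, and no positive solution for $\lambda>\overline\lambda$.
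\end{enumerate}

{\rm (II)} For each $p>1$ there is $q_N(p)\in[\frac1p,1)$ such that \eqref{p} has at most one positive solution for every $\lambda>0$ {\rm if and only if} $q\geq q_N(p)$. We have $q_N(p)=\frac1p$ if and only if $p\leq p_N$. If $\frac1p<q<q_N(p)$, there are at least three positive solutions for all $\lambda$ in some open interval. Finally, $q_N(p)>\bigl(\frac{N-1}{2R}\bigr)^2$, so that $q_N(p)\to1$ as $N\to\infty$, uniformly in $p$.
\end{theorem}

In general domains, no condition on the exponents bounds the number of solutions.

\begin{theorem}\label{many}
Let $N\geq2$ and $0<q<1<p$. There is $\lambda_0\in(0,\infty]$, with $\lambda_0=\infty$ if $pq>1$, having the following property. For all $\lambda\in(0,\lambda_0)$, $k\in\mathbb{N}$ and $\beta\in(0,1]$, there is a smooth bounded domain $\Omega\subset\mathbb{R}^N$ with $\beta_\Omega=\beta$ in which \eqref{p} has at least $k$ positive solutions.
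\end{theorem}

\begin{rem}
(i) Let $pq\geq1$. By Theorems \ref{ball} and \ref{many}, uniqueness holds for all $\lambda$ and all resonant domains if and only if $N=1$. With $\beta<1$, Theorem \ref{many} also answers negatively, for $N\geq2$, the uniqueness question in \cite[Remark 1.2(ii)]{Um2}.

(ii) Let $p=2$ and $q=\frac12$. Then $\lambda^*_{p,q}$ is the existence threshold in the interval, where it equals $\sqrt{3/2}$, and in the disc. It is not the threshold in any ball of dimension $N\geq3$.

(iii) The exponents $p_2,p_3$ are the zeros of the function \eqref{T}, and $q_N(p)$ is given by \eqref{qN}. For $q<q_N(p)$ we do not obtain the exact number of all positive solutions in the ball for every $\lambda$.
\end{rem}

The splitting of $u$ along $\phi$ and the use of $\phi$ as a test function come from \cite{Um2,Um3}. Problem \eqref{v0} is a nonlinear analogue of the corrector problem for Robin eigenvalues in the Dirichlet limit \cite{CCH,Og}. In the ball we use Serrin's sweeping principle and the classical method of computing the direction of a turn \cite{CR,Ko}. The construction for Theorem \ref{many} follows the idea of Matano \cite{Ma} and Kohn and Sternberg \cite{KS} that narrow necks create local minimizers.

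The paper is organized as follows. Section \ref{sec:apr} contains a priori estimates. In Section \ref{sec:lim} we rescale small solutions so that the boundary condition becomes a singular perturbation of a Dirichlet condition, which we control by the maximum principle. Theorems \ref{mt}, \ref{ball} and \ref{many} are proved in Sections \ref{sec:gen}, \ref{sec:ball} and \ref{sec:many}. The appendix shows that $p_3<2<p_2$.

\begin{description}
\item[Notation] $\|\cdot\|$ and $\|\cdot\|_\partial$ are the supremum norms on $\cl$ and $\bd$. The measures $dx$ and $d\sigma$ are omitted from integrals, and $C$ is a positive constant that may change from line to line.
\end{description}

\section{A priori estimates for positive solutions}\label{sec:apr}

We assume $\beta_\Omega=1$ except in Lemma \ref{reg} and Section \ref{sec:many}. In this section and the next we admit $q=1$. We also let the exponent vary along sequences: $(\lambda_n,u_n)$ denotes a positive solution for the exponent $q_n\in(0,1]$, where $q_n\to q\in(0,1]$. The objects $\Lambda$ and $v_0$ always correspond to the limit $q$.

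\begin{lem}\label{reg}
A positive solution $u$ is smooth and positive in $\cl$. If $\lambda=0$ then $u=1$, and if $\lambda>0$ then $u<1$ in $\cl$.
\end{lem}

\begin{proof}
The test function $(u-1)^+$ gives $u\leq1$. A bounded weak solution of a Neumann problem with bounded right-hand side and H\"older continuous boundary nonlinearity has a H\"older continuous gradient up to the boundary \cite[Theorem 2]{Li}. Thus
\begin{align}\label{C1}
\|u\|_{C^{1+\theta'}(\cl)}\leq C,
\end{align}
where $\theta'>0$ and $C$ depend only on $\Omega$, an upper bound for $\lambda$ and a positive lower bound for $q$. Since $u$ is superharmonic, $u>0$ in $\Omega$. At a boundary zero, Hopf's lemma would give $\dn u<0$, whereas the boundary condition gives $\dn u=0$. Hence $u>0$ in $\cl$, and $u$ is smooth by Schauder theory.

If $\lambda=0$, then $\int_\Omega(u-u^p)=0$, so $u=1$. If $\lambda>0$, the strong maximum principle excludes the value $1$ in $\Omega$, and $\dn u<0$ excludes it on $\bd$.
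\end{proof}

\begin{lem}\label{basic}
There is $C=C(\Omega)$ such that every $y\in C^2(\cl)$ satisfies
\begin{align}
&\int_\Omega(\Delta y+y)\phi=\int_{\bd}gy,\label{green}\\
&\|y-P(y)\phi\|\leq C\bigl(\|\Delta y+y\|+\|y\|_\partial\bigr),\label{fred}\\
&\dn y(x_+)\geq-C\|\Delta y\|,\qquad \dn y(x_-)\leq C\|\Delta y\|,\label{mp}
\end{align}
where $x_+$ and $x_-$ are any maximum and minimum points of $y|_{\bd}$.
\end{lem}

\begin{proof}
Identity \eqref{green} is Green's formula. If $y=0$ on $\bd$, then \eqref{fred} follows from the simplicity of $\beta_\Omega$ and $W^{2,r}$ estimates. In general, subtract the harmonic extension of $y|_{\bd}$, whose norm is $\|y\|_\partial$. For \eqref{mp}, let $-\Delta\tau=1$ in $\Omega$ and $\tau=0$ on $\bd$. The function $y-\|\Delta y\|\tau$ is subharmonic, so it attains its maximum at $x_+$. Hence $\dn y(x_+)\geq\|\Delta y\|\,\dn\tau(x_+)$. The same argument applies to $-y$.
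\end{proof}

Since $|\Delta u_n|\leq u_n$, inequality \eqref{mp} yields
\begin{align}\label{bdry}
\lambda_n\|u_n\|_\partial^{q_n}\leq C\|u_n\|.
\end{align}

\begin{prop}\label{cpt}
If $\inf_n\|u_n\|>0$, then a subsequence of $(\lambda_n,u_n)$ converges in $\mathbb{R}\times C^{2+\theta}(\cl)$ to a positive solution. In particular, $\|u_n\|\to0$ if and only if $P(u_n)\to0$.
\end{prop}

\begin{proof}
Suppose that $\lambda_n\to\infty$ along a subsequence. Then $\|u_n\|_\partial\to0$ by \eqref{bdry}, and $\int_\Omega u_n^p\phi\to0$ by \eqref{green}. As $u_n\leq1$, we get $u_n\to0$ in $L^r(\Omega)$ for every $r<\infty$. For $r>N$ this gives $\|u_n\|\leq\|u_n\|_\partial+C\|\Delta u_n\|_{L^r(\Omega)}\to0$, a contradiction.

So $\lambda_n$ is bounded. By \eqref{C1}, a subsequence converges in $\mathbb{R}\times C^1(\cl)$ to a positive solution. The limit is positive in $\cl$, so Schauder estimates give convergence in $C^{2+\theta}(\cl)$.
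\end{proof}

\section{Limiting behavior of small positive solutions}\label{sec:lim}

Throughout this section, $s_n:=P(u_n)\to0$, and we may assume $\lambda_n>0$. We write
\[
u_n=s_n\phi+s_n^pv_n,\qquad \lambda_n=\ell_ns_n^{1-pq_n},\qquad \ep_n=s_n^{p-1}.
\]
Then \eqref{p} becomes
\begin{align}\label{resc}
\Delta v_n+v_n=(\phi+\ep_nv_n)^p\ \mbox{ in }\Omega,\qquad \ep_n\dn v_n+\ell_nv_n^{q_n}=g\ \mbox{ on }\bd,\qquad P(v_n)=0.
\end{align}

\subsection{The leading term}

\begin{prop}\label{lead}
We have $\ell_n\to\Lambda$ and $\|v_n-v_0\|\to0$.
\end{prop}

\begin{proof}
Put $M_n=\|u_n\|\to0$, $w_n=u_n/M_n$ and $K_n=\lambda_nM_n^{q_n-1}$, so that
\[
\Delta w_n+w_n=M_n^{p-1}w_n^p\ \mbox{ in }\Omega,\qquad \dn w_n=-K_nw_n^{q_n}\ \mbox{ on }\bd.
\]
By \eqref{green}, $\int_{\bd}w_n\to0$. If $K_n$ were bounded along a subsequence, then
\[
(1-M_n^{p-1})\int_\Omega w_n\leq K_n\int_{\bd}w_n^{q_n}\longrightarrow0,
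\]
while $w_n$ would be bounded in $C^1(\cl)$ as in \eqref{C1}. This contradicts $\|w_n\|=1$. Hence $K_n\to\infty$, and $\|w_n\|_\partial\to0$ by \eqref{bdry}. Now \eqref{fred} shows that $s_n/M_n\to1$ and $\|u_n/s_n-\phi\|\to0$.

Next, put $\delta_n=(\lambda_ns_n^{q_n-1})^{-1/q_n}$, which tends to $0$, and define $Y_n$ by $u_n/s_n=\phi+\delta_nY_n$. Then
\[
Y_n^{q_n}=g-\delta_n\dn Y_n\ \mbox{ on }\bd,\qquad \delta_n\|\Delta Y_n\|=\left\|\phi-\frac{u_n}{s_n}+\frac{u_n^p}{s_n}\right\|\longrightarrow0.
\]
Apply \eqref{mp} to $y=Y_n-\Lambda^{1/q}v_0$, whose boundary values are $Y_n-g^{1/q}$. At $x_+$ we obtain $\delta_n\dn Y_n\geq-o(1)$, so that $Y_n^{q_n}\leq g+o(1)$ and $y(x_+)\leq o(1)$. In the same way $y(x_-)\geq-o(1)$. Thus $\|Y_n-g^{1/q}\|_\partial\to0$.

By \eqref{green},
\[
\delta_n\int_{\bd}gY_n=\ep_n\int_\Omega(u_n/s_n)^p\phi .
\]
Therefore $\ell_n^{-1/q_n}=\delta_n/\ep_n\to\Lambda^{-1/q}$. It follows that $\ell_n\to\Lambda$ and that $v_n=(\delta_n/\ep_n)Y_n\to v_0$ uniformly on $\bd$. Applying \eqref{fred} to $v_n-v_0$ completes the proof.
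\end{proof}

\subsection{Local uniqueness and the second term}

On $\bd$ we set $b=q\Lambda v_0^{q-1}$ and $h=v_0^q$, so that $bv_0=qg$ and $\Lambda h=g$.

\begin{lem}\label{linear}
Let $c_n$ be bounded in $C(\cl)$, and let $b_n\to b$ and $h_n\to h$ in $C(\bd)$. There is $C$ such that, for large $n$, all $\mu\in\mathbb{R}$ and $d\in C^2(\cl)$ with $P(d)=0$ satisfy
\begin{align}\label{est}
|\mu|+\|d\|\leq C\bigl(\|\Delta d+d-\ep_nc_nd\|+\|\ep_n\dn d+b_nd+\mu h_n\|_\partial\bigr).
\end{align}
\end{lem}

\begin{proof}
Otherwise, along a subsequence, there are $(\mu_n,d_n)$ with $|\mu_n|+\|d_n\|=1$ and $\mu_n\to\mu$ for which both norms on the right tend to $0$. Put $y_n=d_n+\mu v_0/(q\Lambda)$. Then $\|\Delta y_n\|$ is bounded and $\|\ep_n\dn y_n+b_ny_n\|_\partial\to0$. Evaluating at $x_\pm$ and using \eqref{mp}, we find $\|y_n\|_\partial\to0$.

On the other hand, $\|\Delta d_n+d_n\|\to0$, so $\int_{\bd}gd_n\to0$ by \eqref{green}. Hence $\mu\int_{\bd}gv_0=0$, that is, $\mu=0$. Then $\|d_n\|_\partial\to0$, and \eqref{fred} gives $\|d_n\|\to0$, a contradiction.
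\end{proof}

For $u>0$ in $\cl$, let $\mathcal F(\lambda,u)=(\Delta u+u-u^p,\ \dn u+\lambda u^q)\in C^\theta(\cl)\times C^{1+\theta}(\bd)$.

\begin{prop}\label{loc}
For large $n$, the following assertions hold for the exponent $q_n$.
\begin{enumerate}
\item[\rm(i)] $(\lambda_n,u_n)$ is the only positive solution with $P(u)=s_n$.
\item[\rm(ii)] The derivative of $(\lambda,u)\mapsto(\mathcal F(\lambda,u),P(u))$ at $(\lambda_n,u_n)$ is an isomorphism.
\item[\rm(iii)] Let $(\dot\lambda_n,\psi_n)$ be the element of $\ker D\mathcal F(\lambda_n,u_n)$ with $P(\psi_n)=1$. Then $s_n\dot\lambda_n/\lambda_n\to1-pq$, and $\sigma(\lambda_n,u_n)$ has the sign of $-\dot\lambda_n$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose that there are second solutions along a subsequence, with rescaled form $(\tilde\ell_n,\tilde v_n)$. Proposition \ref{lead} applies to them too. Subtracting the two copies of \eqref{resc}, we see that $d=v_n-\tilde v_n$ and $\mu=\ell_n-\tilde\ell_n$ satisfy
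\begin{align}\label{hom}
\Delta d+d=\ep_nc_nd\ \mbox{ in }\Omega,\qquad \ep_n\dn d+b_nd+\mu h_n=0\ \mbox{ on }\bd.
\end{align}
Here $h_n=\tilde v_n^{q_n}\to h$, and the difference quotients $c_n$ and $b_n$ converge uniformly to $p\phi^{p-1}$ and $b$. Lemma \ref{linear} gives $d=0$ and $\mu=0$.

(ii) If $(\dot\lambda,\psi)\in\ker D\mathcal F$, then $d=\psi$ and $\mu=\ep_n\ell_ns_n\dot\lambda/\lambda_n$ solve \eqref{hom} with
\[
c_n=p(u_n/s_n)^{p-1},\qquad b_n=q_n\ell_nv_n^{q_n-1},\qquad h_n=v_n^{q_n}.
\]
By Lemma \ref{linear}, the derivative in (ii) is injective. It is Fredholm of index zero, hence an isomorphism.

(iii) Write $\psi_n=\phi+\ep_ne_n$ and $\gamma_n=s_n\dot\lambda_n/\lambda_n$. With the coefficients from (ii),
\[
\Delta e_n+e_n-\ep_nc_ne_n=c_n\phi\ \mbox{ in }\Omega,\qquad \ep_n\dn e_n+b_ne_n+\ell_n\gamma_nh_n=g\ \mbox{ on }\bd.
\]
Take $d=e_n-pv_0$ and $\mu=\ell_n\gamma_n-\Lambda(1-pq)$ in \eqref{est}. The right-hand side tends to $0$, because $c_n\phi\to p\phi^p$ and $pbv_0+\Lambda(1-pq)h=g$. Thus $\gamma_n\to1-pq$ and $\|e_n-pv_0\|\to0$. Since $v_0>0$ near $\bd$, we have $\psi_n>0$ in $\cl$ for large $n$. If $\varphi>0$ is the first eigenfunction of \eqref{lin}, Green's formula gives
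\[
\sigma(\lambda_n,u_n)\int_\Omega\varphi\psi_n=-\dot\lambda_n\int_{\bd}u_n^{q_n}\varphi.\qedhere
\]
\end{proof}

\begin{prop}\label{second}
If $q_n=q$ for all $n$, then $(\ell_n-\Lambda)/\ep_n\to-\Lambda Q/A$.
\end{prop}

\begin{proof}
Put $m=-\Lambda Q/A$, and consider the Dirichlet problem
\[
\Delta z+z=p\phi^{p-1}v_0\ \mbox{ in }\Omega,\qquad bz=-\dn v_0-mh\ \mbox{ on }\bd,\qquad P(z)=0.
\]
Since $bv_0=qg$ and $\int_{\bd}hv_0=A/\Lambda$, the boundary data satisfy
\[
q\int_{\bd}gz=Q-\int_{\bd}v_0\,\dn v_0=pq\int_\Omega\phi^pv_0 .
\]
This is the solvability condition \eqref{green}, so $z$ exists. As $\phi^p\in C^{1+\theta}(\cl)$, we have $v_0\in C^{3+\theta}(\cl)$ and $z\in C^{2+\theta}(\cl)$.

Let $d=(v_n-v_0)/\ep_n-z$ and $\mu=(\ell_n-\Lambda)/\ep_n-m$. On $\bd$, write $\ell_n(v_n^q-v_0^q)=b_n(v_n-v_0)$ with $b_n\to b$. By \eqref{resc} and \eqref{v0},
\begin{align*}
\Delta d+d&=\ep_n^{-1}\bigl\{(\phi+\ep_nv_n)^p-\phi^p\bigr\}-p\phi^{p-1}v_0&&\mbox{in }\Omega,\\
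\ep_n\dn d+b_nd+\mu h&=(b-b_n)z-\ep_n\dn z&&\mbox{on }\bd.
\end{align*}
Both right-hand sides tend to $0$ uniformly by Proposition \ref{lead}. Lemma \ref{linear} gives $\mu\to0$.
\end{proof}

\section{The positive solution set: case of a general domain}\label{sec:gen}

\begin{proof}[Proof of Theorem \ref{mt}]
By Proposition \ref{cpt}, $\mathcal S\cap\{P\geq s\}$ is compact for each $s>0$. The only point of $\mathcal S$ with $\lambda=0$ is $(0,1)$, and $\sigma(0,1)=p-1>0$. With the implicit function theorem, this shows the following.
\begin{itemize}
\item[($*$)] For $0<s<P(1)$, the set $\mathcal S\cap\{P\geq s\}$ contains no solution for large $\lambda$ and exactly one for each small $\lambda$. The latter is stable and tends to $1$ as $\lambda\to0$.
\end{itemize}

We claim that the component $\mathcal C$ of $\mathcal S$ containing $(0,1)$ is not compact. Write \eqref{p} as $u=\mathcal T(\lambda,u)$, where $y=\mathcal T(\lambda,u)$ solves $-\Delta y+y=2u-u^p$, $\dn y=-\lambda u^q$. This map is compact on bounded subsets of $[0,\infty)\times C^{2+\theta}(\cl)$ on which $\min u$ is bounded away from $0$. Suppose that $\mathcal C$ is compact. Since $\mathcal S$ is locally compact, the usual separation argument \cite{Ra} gives a relatively open set of this kind which contains $\mathcal C$ and whose relative boundary misses $\mathcal S$. The Leray--Schauder degree of $I-\mathcal T(\lambda,\cdot)$ on its slices is independent of $\lambda$. But this degree is $\pm1$ for $\lambda=0$ and $0$ for large $\lambda$, which proves the claim.

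Hence $\inf_{\mathcal C}P=0$, and by connectedness $P$ takes all small positive values on $\mathcal C$. Proposition \ref{loc}(i), (ii) and the implicit function theorem now give the curve $(\lambda(s),u_s)$ and show that it lies in $\mathcal C$. Formulas \eqref{expu} and \eqref{expl} are Propositions \ref{lead}, \ref{loc}(iii) and \ref{second}.

For small $s$, the function $\lambda(s)$ is strictly decreasing with $\lambda(0^+)=\infty$ if $pq>1$, and strictly increasing with $\lambda(0^+)=0$ if $pq<1$. By Proposition \ref{loc}(iii), $u_s$ is stable in the first case and unstable in the second. If $pq=1$, then $\lambda(0^+)=\Lambda$. Together with ($*$) and the connectedness of $\mathcal C$, this proves (I)--(III), except for the last sentences of (I) and (III).

Let $pq=1$ and $Q<0$. Choose $s_1$ with $\lambda(s_1)>\Lambda$, and let $\Lambda<\lambda<\lambda(s_1)$. Then $\lambda=\lambda(s)$ for some $s<s_1$. Also, $u_{s_1}$ is a subsolution and $1$ is a supersolution, so there is a solution $u\geq u_{s_1}$ \cite{Am}. It differs from $u_s$ because $P(u)\geq s_1$.

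Finally, we show that all positive solutions are stable when $q$ is near $1$. Otherwise there are $q_n\to1$ and $(\lambda_n,u_n)$ with $\sigma(\lambda_n,u_n)\leq0$. As $1-p<0$, Proposition \ref{loc}(iii) shows that no subsequence of $u_n$ tends to $0$. Proposition \ref{cpt} then yields a positive solution $(\lambda,u)$ for $q=1$ with $\sigma\leq0$. For $q=1$, however, Green's formula gives $\sigma\int_\Omega u\varphi=(p-1)\int_\Omega u^p\varphi>0$, a contradiction.

So, for $q>1/p$ near $1$, the projection $\mathcal S\to[0,\infty)$ is a local homeomorphism. It is proper because $\lambda(0^+)=\infty$. The number of solutions is therefore independent of $\lambda$, and it equals $1$ at $\lambda=0$.
\end{proof}

\section{Uniqueness and turning points: case $\Omega=B_R$}\label{sec:ball}

Here $\phi$ is radial and decreasing, $\phi(0)=1$, and $g$ is constant. For a radial function $y$ we write $y'=dy/dr$ and $\langle y\rangle=\int_0^Ry\,r^{N-1}dr$, and we set $I_t=\langle\phi^t\rangle$.

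For $0\leq\alpha\leq1$, let $U=U_\alpha$ be the regular radial solution of $\Delta U+U=|U|^{p-1}U$ with $U(0)=\alpha$. The map $\alpha\mapsto U_\alpha\in C^1[0,R]$ is $C^1$, with $U_0=0$ and $U_1=1$. Let $0<\alpha<1$. The identity
\[
\bigl(r^{N-1}\phi^2(U/\phi)'\bigr)'=r^{N-1}U^p\phi,
\]
valid as long as $U>0$, shows that $U/\phi$ is increasing on $[0,R)$ and that
\begin{align}\label{UR}
R^{N-1}g\,U(R)=\langle U^p\phi\rangle>0.
\end{align}
In particular, $U_\alpha>0$ on $[0,R]$, and so it depends analytically on $\alpha\in(0,1)$. The equation also gives $U'<0$ on $(0,R]$. Thus the radial positive solutions with $\lambda>0$ are exactly the pairs $(L(\alpha),U_\alpha)$, $0<\alpha<1$, where
\[
L(\alpha)=-\frac{U'(R)}{U(R)^q},\qquad L(1)=0.
\]
Put $\psi=\partial_\alpha U$ and $\eta=\psi/U$. Then
\begin{align}\label{eta}
(r^{N-1}U^2\eta')'=(p-1)r^{N-1}U^{p+1}\eta,\qquad\eta(0)=1/\alpha,
\end{align}
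so $\eta>0$ and $\eta'>0$ on $(0,R]$. Differentiating the logarithm of \eqref{UR} gives
\begin{align}\label{etaR}
\eta(R)=p\,\frac{\langle U^p\phi\,\eta\rangle}{\langle U^p\phi\rangle}.
\end{align}

\begin{lem}\label{sweep}
If $(\lambda,u)$ is a nonradial positive solution, there are $0<\alpha_-<\alpha_+<1$ with $L(\alpha_-)<\lambda<L(\alpha_+)$.
\end{lem}

\begin{proof}
We have $0<u<1$ in $\cl$, and $U_\alpha$ increases with $\alpha$. Let $\alpha_+$ be the least $\alpha$ with $U_\alpha\geq u$, and $\alpha_-$ the greatest with $U_\alpha\leq u$. Then $\alpha_-<\alpha_+$. By the strong maximum principle, $U_{\alpha_+}-u>0$ in $\Omega$, so this difference vanishes at a boundary point. There Hopf's lemma gives $(\lambda-L(\alpha_+))u^q<0$. The argument for $\alpha_-$ is symmetric.
\end{proof}

\begin{prop}\label{turn}
Let $pq=1$. If $L'(\alpha)=0$, then $L''(\alpha)<0$.
\end{prop}

\begin{proof}
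Put $\xi=\partial_\alpha^2U$, so that $\Delta\xi+(1-pU^{p-1})\xi=p(p-1)U^{p-2}\psi^2$. Differentiating $U'(R)+LU(R)^q=0$ twice in $\alpha$, we get, at $r=R$,
\[
\psi'+qLU^{q-1}\psi=0,\qquad \xi'+qLU^{q-1}\xi=q(1-q)LU^{q-2}\psi^2-L''U^q.
\]
The first relation and \eqref{eta} give
\[
(1-q)LR^{N-1}U(R)^{q+1}\eta(R)=(p-1)\langle U^{p+1}\eta\rangle.
\]
Green's formula reads $R^{N-1}(\psi\xi'-\xi\psi')(R)=p(p-1)\langle U^{p+1}\eta^3\rangle$. Combining these identities, we obtain
\begin{align}\label{L2}
R^{N-1}\psi(R)U(R)^qL''=(p-1)\bigl\{q\,\eta(R)^2\langle U^{p+1}\eta\rangle-p\langle U^{p+1}\eta^3\rangle\bigr\}.
\end{align}
Let $\mathbb E$ denote the mean on $(0,R)$ with weight $U^p\phi\,r^{N-1}$. Both $\eta^2$ and $\omega=\eta U/\phi$ are increasing. By Chebyshev's integral inequality, the Cauchy--Schwarz inequality and \eqref{etaR},
\[
\frac{\langle U^{p+1}\eta^3\rangle}{\langle U^{p+1}\eta\rangle}=\frac{\mathbb E[\omega\eta^2]}{\mathbb E[\omega]}\geq\mathbb E[\eta^2]>(\mathbb E[\eta])^2=\frac{\eta(R)^2}{p^2}.
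\]
As $q=1/p$, the right-hand side of \eqref{L2} is negative.
\end{proof}

\begin{prop}\label{sign}
Let $pq=1$. There are exponents $p_N$ as in Theorem \ref{ball} such that $Q>0$ for $p<p_N$ and $Q<0$ for $p>p_N$.
\end{prop}

\begin{proof}
For $p\geq1$, let $y_p$ be a regular radial solution of $\Delta y+y=\phi^p/I_{p+1}$. By \eqref{green}, $y_p(R)=1/(R^{N-1}g)$, which is independent of $p$. The number
\[
T(p)=\frac{\langle\phi^py_p\rangle}{I_{p+1}}+\frac{y_p'(R)}{g}
\]
does not change when a multiple of $\phi$ is added to $y_p$. Since $v_0$ is radial, $Q=|\mathbb S^{N-1}|I_{p+1}^2T(p)$ for $p>1$.

If $N=1$, we may take $I_{p+1}y_p=\int_0^r\sin(r-t)\cos^pt\,dt$. Both terms of $T(p)$ are then positive, so $p_1=\infty$.

Let $N\geq2$. We may take $y_1=-r\phi'/(2I_2)$. Then $\langle\phi y_1\rangle=N/4$ and $y_1'(R)=(2-N)g/(2I_2)$, so $T(1)=(4-N)/(4I_2)$. Put
\[
G_p(r)=\frac1{I_{p+1}}\int_0^r\phi^{p+1}t^{N-1}dt,\qquad z_p=\frac{y_p}{\phi}.
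\]
Then $z_p'=G_p/(r^{N-1}\phi^2)$, and integration by parts gives
\[
\frac1{I_{p+1}}\int_0^r\phi^py_p\,t^{N-1}dt=G_p(r)z_p(r)-\int_0^r\frac{G_p^2}{t^{N-1}\phi^2}\,dt.
\]
Subtract the same identity for $p=1$ and let $r\to R$. Since $(1-G_p)z_p\to0$ and $z_p-z_1\to-(y_p'(R)-y_1'(R))/g$, we obtain
\begin{align}\label{T}
T(p)=\frac{4-N}{4I_2}-\int_0^R\frac{G_p^2-G_1^2}{r^{N-1}\phi^2}\,dr.
\end{align}
For $0<r<R$,
\[
\frac{G_p(r)}{1-G_p(r)}=\frac{\int_0^r(\phi(t)/\phi(r))^{p+1}t^{N-1}dt}{\int_r^R(\phi(t)/\phi(r))^{p+1}t^{N-1}dt}.
\]
As $\phi$ is decreasing, $G_p(r)$ increases strictly with $p$ and tends to $1$. Thus $T$ is strictly decreasing, and it is continuous by dominated convergence. It tends to $-\infty$ as $p\to\infty$, because $r^{1-N}$ is not integrable at $0$.

For $N\geq4$ we have $T(1)\leq0$, so $p_N=1$. For $N=2,3$ we have $T(1)>0$, so $T$ has a unique zero $p_N\in(1,\infty)$. The inequalities $p_3<2<p_2$ are proved in the appendix.
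\end{proof}

\begin{proof}[Proof of assertion (I) of Theorem \ref{ball}]
By Theorem \ref{mt}, $L(0^+)=\Lambda$, and if $Q\neq0$, then $L-\Lambda$ has the sign of $-Q$ near $0$. By Proposition \ref{turn} and $L(1)=0$, either $L'<0$ on $(0,1)$, or $L$ increases strictly to a maximum $\overline\lambda>\Lambda$ and then decreases strictly to $0$.

Proposition \ref{sign} shows that the first case occurs for $p<p_N$ and the second for $p>p_N$. For $p=p_N$, $N=2,3$, the function $L$ is the pointwise limit of the decreasing functions obtained as $p\to p_N^-$, so the first case occurs. This counts the radial solutions. By Lemma \ref{sweep}, a nonradial solution can exist only in the second case, and only for $\Lambda<\lambda<\overline\lambda$.
\end{proof}

\begin{proof}[Proof of assertion (II) of Theorem \ref{ball}]
For any $q$, we have
\[
\frac{L'(\alpha)}{L(\alpha)}=\eta(R)\bigl(\Theta(\alpha)-q\bigr),\qquad \Theta(\alpha):=\frac{\psi'(R)}{U'(R)\,\eta(R)},
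\]
and $\Theta$ is independent of $q$. From $\eta'(R)>0$ and $U'(R)<0$ we get $\Theta<1$. As $\alpha\to0$, both $\psi$ and $U/\alpha$ tend to $\phi$ in $C^1[0,R]$. So $\alpha\eta(R)\to p$ by \eqref{etaR}, and $\Theta\to1/p$. At $\alpha=1$ we have $\Delta\psi=(p-1)\psi$, so $\psi(R)$ and $\psi'(R)$ are positive. Hence $\Theta\to-\infty$ as $\alpha\to1$. Therefore
\begin{align}\label{qN}
q_N(p):=\sup_{0<\alpha<1}\Theta(\alpha)\in[1/p,1).
\end{align}

If $q\geq q_N(p)$, then $L$ is nonincreasing, analytic and nonconstant, hence strictly decreasing. Lemma \ref{sweep} then gives uniqueness. If $q<q_N(p)$, then $L(\alpha_1)<L(\alpha_2)$ for some $\alpha_1<\alpha_2$. Every value between these two is taken at least twice, because $L(1)=0$. It is taken at least three times if $pq>1$, because then $L(0^+)=\infty$. By (I), uniqueness for all $\lambda$ holds at $q=1/p$ exactly when $p\leq p_N$.

It remains to prove the lower bound, for which we may assume $N\geq2$. The function $w=-U'>0$ satisfies
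\[
\bigl(r^{N-1}(w'\psi-w\psi')\bigr)'=(N-1)r^{N-3}w\psi>0.
\]
With $\kappa=w(R)/U(R)$, this gives, at $r=R$,
\[
-\kappa\Theta=\frac{\psi'}{\psi}<\frac{w'}{w}=-\frac{N-1}R+\frac{U-U^p}{w}<-\frac{N-1}R+\frac1\kappa .
\]
Since $\kappa\to\infty$ as $\alpha\to0$ and $\kappa\to0$ as $\alpha\to1$, we can choose $\alpha$ with $\kappa=2R/(N-1)$. Then $\Theta>(N-1)^2/(4R^2)$. Finally, $2R/N\to1$ as $N\to\infty$ \cite[Section 9.5]{AS}.
\end{proof}

\section{Arbitrarily many positive solutions: case $N\geq2$}\label{sec:many}

Let $F(t)=\frac{t^2}2-\frac{t^{p+1}}{p+1}$ on $[0,1]$, extended continuously by constants to $\mathbb{R}$. For a smooth bounded domain $D$, the functional
\[
\mathcal J_D(u)=\int_D\left(\frac12|\nabla u|^2-F(u)\right)+\frac\lambda{q+1}\int_{\partial D}|u|^{q+1}
\]
is $C^1$, coercive and weakly lower semicontinuous on $H^1(D)$. It does not increase when $u$ is truncated to $[0,1]$.

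\begin{lem}\label{bay}
There is $\lambda_0\in(0,\infty]$, with $\lambda_0=\infty$ if $pq>1$, such that the following holds for $0<\lambda<\lambda_0$. There are a ball $B$ with $\beta_B>1$, a function $w\in H^1(B)$ with $0\leq w\leq1$ and $\mathcal J_B(w)<0$, and $c,\rho>0$ such that
\begin{align}\label{well}
\mathcal J_B(u)\geq c\|u\|_{L^2(B)}^2\quad\mbox{whenever }\|u\|_{L^2(B)}\leq\rho.
\end{align}
\end{lem}

\begin{proof}
For small $\lambda$, the function $w=1$ satisfies $\mathcal J_{B_R}(w)<0$. If $pq>1$ and $\lambda$ is arbitrary, take $w=s\phi+s^m$, where $\phi$ is the eigenfunction of $B_R$ and $1/q<m<p$. For small $s$,
\[
\mathcal J_{B_R}(w)\leq-s^{m+1}\int_{B_R}\phi+C\bigl(s^{p+1}+s^{m(q+1)}\bigr)<0.
\]
In both cases $\mathcal J_B(w)<0$ on a slightly smaller ball $B$, and $\beta_B>1$.

If \eqref{well} fails for all $c$ and $\rho$, there are $t_n\to0^+$ and $y_n$ with $\|y_n\|_{L^2(B)}=1$ and $\mathcal J_B(t_ny_n)\leq t_n^2/n$. Then
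\[
\frac12\int_B|\nabla y_n|^2+\frac{\lambda t_n^{q-1}}{q+1}\int_{\partial B}|y_n|^{q+1}\leq\frac12+\frac1n .
\]
A weak limit $y$ lies in $H^1_0(B)$ and satisfies $\int_B|\nabla y|^2\leq1=\int_By^2$. This contradicts $\beta_B>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Put $\ep=\frac12\min\{c\rho^2,-\mathcal J_B(w)\}$, and let $z$ be the highest point of $\partial B$. Points have zero capacity for $N\geq2$. So there are $\delta>0$ and $\zeta\in C_c^\infty(\mathbb{R}^N;[0,1])$ with $\zeta=1$ on $B_{2\delta}(z)$ and
\begin{align}\label{cap}
\frac12\int_{\mathbb{R}^N}|\nabla\zeta|^2+|\operatorname{supp}\zeta|+\lambda\,|\partial B\cap B_\delta(z)|<\ep,
\end{align}
where the last measure is the surface measure.

First we construct the domain. Take translates $B^1,\dots,B^k$ of $B$ with disjoint closures, whose highest points $z_i$ lie on a line in $\{x_N=-1\}$. Let $w_i$ and $\zeta_i$ be the corresponding translates of $w$ and $\zeta$. Join the points $z_i$ by vertical segments to one segment in $\{x_N=1\}$. Thickening the segments and rounding the junctions, we obtain smooth domains $\Omega_n$ which lie within distance $1/n$ of the union of the balls and segments and satisfy
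\begin{align}\label{neck}
B^i\subset\Omega_n,\qquad \partial B^i\cap\Omega_n\subset B_\delta(z_i)\qquad(1\leq i\leq k).
\end{align}
Extend their $L^2$-normalized first Dirichlet eigenfunctions by zero. Any weak $H^1$ limit has $L^2$ norm $1$ and vanishes a.e.\ outside $\bigcup_iB^i$. Hence $\varliminf_n\beta_{\Omega_n}\geq\beta_B>1$. Fix $n$ with $\beta_{\Omega_n}>1$.

Now deform $\Omega_n$ by a smooth isotopy of $\mathbb{R}^N$ which fixes $\{x_N\leq0\}$ pointwise and carries a small ball in $\Omega_n\cap\{x_N>0\}$ onto a ball of radius greater than $R/\sqrt\beta$. The first eigenvalue varies continuously and ends below $\beta$. At some stage we obtain a domain $\Omega$ with $\beta_\Omega=\beta$, and it still satisfies \eqref{neck}.

Next, let $u\in H^1(\Omega)$ with $0\leq u\leq1$, and let $y\in\{0,w_i\}$. Define
\[
\tilde u=\min(y,1-\zeta_i)\ \mbox{ in }B^i,\qquad \tilde u=\min(u,1-\zeta_i)\ \mbox{ in }\Omega\setminus B^i.
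\]
This function vanishes near $\partial B^i\cap\Omega$, so it belongs to $H^1(\Omega)$. Taking the minimum with $1-\zeta_i$ does not increase the boundary terms. It increases the volume terms by at most the first two terms of \eqref{cap}. The third term bounds the contribution of $\partial B^i\cap\Omega$ to $\mathcal J_{B^i}(u)$. Therefore
\begin{align}\label{swap}
\mathcal J_\Omega(\tilde u)\leq\mathcal J_\Omega(u)-\mathcal J_{B^i}(u)+\mathcal J_{B^i}(y)+\ep .
\end{align}

For $1\leq j\leq k$, let $u_j$ minimize $\mathcal J_\Omega$ on the weakly closed set
\[
\mathcal A_j=\{u\in H^1(\Omega):\|u\|_{L^2(B^i)}\leq\rho\ \mbox{ for all }i\neq j\}.
\]
By truncation we may assume $0\leq u_j\leq1$. The replacement with $i=j$ and $y=w_j$ preserves $\mathcal A_j$, so \eqref{swap} gives $\mathcal J_{B^j}(u_j)\leq\mathcal J_B(w)+\ep<0$. By \eqref{well}, $\|u_j\|_{L^2(B^j)}>\rho$. The replacement with $i\neq j$ and $y=0$ also preserves $\mathcal A_j$, so
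\[
c\|u_j\|_{L^2(B^i)}^2\leq\mathcal J_{B^i}(u_j)\leq\ep<c\rho^2 .
\]
No constraint is active. Thus $u_j$ is a local minimizer of $\mathcal J_\Omega$, and hence a positive solution of \eqref{p}. The solutions are distinct, because $\|u_j\|_{L^2(B^i)}>\rho$ exactly when $i=j$.
\end{proof}

\appendix

\section{Direction of bifurcation for the quadratic logistic law}

Let $\Omega=B_R$, $p=2$ and $q=\frac12$. We show that $Q<0$ for $N=3$ and $Q>0$ for $N=2$, which means $p_3<2<p_2$.

Integrating $-\Delta\phi=\phi$ gives $I_1=R^{N-1}g$, so $c:=v_0(R)=I_3/I_1$. The function $y=v_0-c$ vanishes at $R$ and solves $\Delta y+y=f$, where $f=\phi^2-c$ and $\langle f\phi\rangle=0$. Since $R^{N-1}v_0'(R)=\langle\phi^2-v_0\rangle$, we have
\[
\frac{Q}{|\mathbb S^{N-1}|}=D+\langle fy\rangle,\qquad D:=2cI_2-c^2I_0,\qquad\langle f^2\rangle=I_4-D.
\]
Let $\beta_2>1$ be the second radial Dirichlet eigenvalue. Expansion in eigenfunctions gives $-\langle f^2\rangle/(\beta_2-1)\leq\langle fy\rangle\leq0$. Hence
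\begin{align}\label{QD}
\frac{\beta_2D-I_4}{\beta_2-1}\leq\frac{Q}{|\mathbb S^{N-1}|}\leq D.
\end{align}

\begin{proof}[Proof of $p_3<2$]
Here $R=\pi$, $\phi=\sin r/r$, $I_0=\pi^3/3$, $I_1=\pi$ and $I_2=\pi/2$. Thus $D=I_3(1-\pi I_3/3)$. The product formula for the cosine and $\sum_{n\geq1}(2n+1)^{-2}=\pi^2/8-1<1/4$ give $\cos\frac{\pi x}2\geq(1-x^2)(1-x^2/4)$ for $|x|\leq1$. Substituting $r=\frac\pi2(1+x)$ and symmetrizing, we obtain
\[
I_3=\int_{-1}^1\frac{\cos^3\frac{\pi x}2}{1-x^2}\,dx\geq\int_{-1}^1\left(1-\frac{x^2}4\right)\cos^2\frac{\pi x}2\,dx=\frac{11}{12}+\frac1{2\pi^2}>0.96>\frac3\pi .
\]
So $D<0$, and $Q<0$ by \eqref{QD}.
\end{proof}

\begin{proof}[Proof of $p_2>2$]
Here $\phi=J_0$, $R=j_{0,1}$, $I_0=R^2/2$, $I_1=RJ_1(R)$, $I_2=I_1^2/2$ and $\beta_2=(j_{0,2}/R)^2$. Thus $D=I_3(I_1-I_0I_3/I_1^2)$. By \eqref{QD} and $I_4\leq I_3$, it suffices to show that
\begin{align}\label{goal}
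I_1-I_0I_3/I_1^2>1/\beta_2 .
\end{align}
We use the tabulated bounds $2.404<R<2.405$, $j_{0,2}>5.52$ and $J_1(R)>0.519$ \cite[Table 9.5]{AS}.

Put $t=r^2/R^2$. The identities $J_0(r)=\prod_n(1-r^2/j_{0,n}^2)$ and $\sum_nj_{0,n}^{-2}=1/4$ give $J_0(r)\leq(1-t)e^{-(R^2/4-1)t}$ on $[0,R]$, and $3(R^2/4-1)>4/3$. Bounding the exponential by its Taylor polynomial of degree four, we get
\[
\frac{I_3}{I_0}\leq\int_0^1(1-t)^3e^{-4t/3}dt\leq\sum_{n=0}^4\left(-\frac43\right)^n\frac{6}{(n+4)!}<0.196 .
\]
Also $I_1>1.247$ and $I_0/I_1<2.317$. The left-hand side of \eqref{goal} therefore exceeds $1.247-0.196\cdot2.317^2>0.194$. The right-hand side is less than $(2.405/5.52)^2<0.19$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun, \textit{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem{Am} H. Amann, Nonlinear elliptic equations with nonlinear boundary conditions, in: \textit{New Developments in Differential Equations}, North-Holland, 1976, 43--63.

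\bibitem{CCH} F. Cakoni, N. Chaulet and H. Haddar, On the asymptotics of a Robin eigenvalue problem, arXiv:1307.8381.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Bifurcation, perturbation of simple eigenvalues and linearized stability, Arch. Rational Mech. Anal. 52 (1973), 161--180.

\bibitem{GUU} D. Grass, H. Uecker and T. Upmann, Optimal fishery with coastal catch, Nat. Resour. Model. 32 (2019), e12235.

\bibitem{KS} R. V. Kohn and P. Sternberg, Local minimisers and singular perturbations, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 69--84.

\bibitem{Ko} P. Korman, \textit{Global Solution Curves for Semilinear Elliptic Equations}, World Scientific, 2012.

\bibitem{Li} G. M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{Ma} H. Matano, Asymptotic behavior and stability of solutions of semilinear diffusion equations, Publ. Res. Inst. Math. Sci. 15 (1979), 401--454.

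\bibitem{Og} R. Ognibene, On asymptotics of Robin eigenvalues in the Dirichlet limit, arXiv:2407.19505.

\bibitem{Ra} P. H. Rabinowitz, Some global results for nonlinear eigenvalue problems, J. Functional Analysis 7 (1971), 487--513.

\bibitem{Um1} K. Umezu, Logistic elliptic equation with a nonlinear boundary condition arising from coastal fishery harvesting, arXiv:2202.09442.

\bibitem{Um2} K. Umezu, Logistic elliptic equation with a nonlinear boundary condition arising from coastal fishery harvesting II, arXiv:2301.12147.

\bibitem{Um3} K. Umezu, Diffusive logistic equation with a non Lipschitz nonlinear boundary condition arising from coastal fishery harvesting: the resonant case, arXiv:2404.04574.

\bibitem{Um4} K. Umezu, Boundary layer profiles of positive solutions for logistic equations with sublinear nonlinearity on the boundary, arXiv:2506.19237.

\end{thebibliography}

\end{document}
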